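\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{ques}[thm]{Question}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{obs}[thm]{Observation}
\newtheorem{fact}[thm]{Fact}

\def\ce{\mathbb C}
\def\en{\mathbb N}
\def\er{\mathbb R}
\def\ef{\mathbb F}
\def\TT{\mathbb T}
\def\cc{\mathfrak c}
\def\ep{\varepsilon}
\def\Ch{\operatorname{Ch}}
\def\ext{\operatorname{ext}}
\def\non{\operatorname{non}(\mathcal N)}
\def\cov{\operatorname{cov}(\mathcal N)}
\def\di{\,\mathrm{d}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\setsep}{;\,}
\numberwithin{equation}{section}

\title[Representation without constants]{On the Choquet--Bishop--de Leeuw theorem for function spaces not containing constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

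\begin{abstract}
We determine the validity of the Choquet--Bishop--de Leeuw theorem for function spaces which need not contain constants. For real scalars it always holds: each functional is represented by a boundary measure of the same norm which is pseudosupported by the Choquet boundary. For complex scalars the same statement holds if and only if the product measure on $\{0,1\}^{\mathfrak c}$ can be extended to any countable family of sets, and hence it is independent of ZFC. This settles a question of Kalenda and Spurn\'y. We also prove that Choquet's theorem, with a Borel measure on the set of extreme points, is valid for all compact convex sets if and only if the product measure on each $\{0,1\}^\kappa$ can be extended to all sets.
\end{abstract}

\maketitle

\section{Introduction}

Choquet's theorem expresses each point of a metrizable compact convex set $X$ as the barycenter of a Borel probability on the set $\ext X$ of its extreme points. Bishop and de Leeuw \cite{BdL} removed metrizability at the price of a weaker conclusion. Their measure is only \emph{pseudosupported} by $\ext X$, i.e., it vanishes on Baire sets which miss $\ext X$. This is still enough to obtain a countably additive measure on $\ext X$ itself, defined on the traces of Baire sets. We refer to \cite{alfsen,lmns,phelps} for the theory built on these results.

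In applications one usually starts from a compact space $K$ and a space $H$ of continuous functions on $K$, and the extreme points are replaced by the Choquet boundary $\Ch_HK$. If $H$ contains constants and separates points, then each functional on $H$ is represented by a measure of the same norm pseudosupported by $\Ch_HK$. For real scalars this goes back to \cite{BdL}. For complex scalars it is a theorem of Hustad \cite{hustad}, and Hirsberg \cite{hirsberg} showed that Hustad's measure is moreover a boundary measure, in the sense of the Choquet ordering.

Constants are often unavailable. For instance, any Banach space is a function space on each weak$^*$ compact $1$-norming subset of its dual ball. Fuhr and Phelps \cite{FP} proved that representing boundary measures exist in this generality as well. However, Kalenda and Spurn\'y \cite{KS} discovered that such measures may live far away from the Choquet boundary. They asked whether one can always find a representing measure which is both boundary and pseudosupported by $\Ch_HK$ \cite[Question 3.13]{KS}. They confirmed this under additional assumptions, e.g., when $\Ch_HK$ is Lindel\"of or when all unimodular multiples of point evaluations are distinct. On the other hand, developing an idea of Marciszewski and Plebanek, they found a complex counterexample under the continuum hypothesis \cite[Example 6.17]{KS}. They left open the real case, and also whether a complex counterexample exists without additional axioms.

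Our main aim is to give a complete answer. For real spaces the representation theorem is true (Theorem~\ref{T:zfc}). For complex spaces it can be neither proved nor refuted in ZFC. More precisely, by Theorem~\ref{T:main} it is equivalent to the possibility of extending the product measure on $\{0,1\}^{\cc}$ to any given countable family of sets. Axioms of this kind originate in the work of Banach and Kuratowski \cite{BK} and were studied in \cite{carlson,HK,zakrzewski}. It follows that the complex theorem holds, for compact spaces of arbitrary weight, in the random real model, and that it fails under Martin's axiom.

The main tool concerns classical Choquet theory. We show that for each maximal measure on a compact convex set $X$ there is a retraction of the set $X$ onto $\ext X$ which changes each continuous function only on a null set (Theorem~\ref{T:retr}). This reduces the representation problem to the measurability of a single unimodular function. It also shows that Choquet's original theorem holds for all compact convex sets exactly when the countably additive form of the product measure extension axiom holds (Theorem~\ref{T:choquet}).

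Here is the plan of the paper. Section~\ref{sec:prel} fixes notation and gathers known facts. The retraction is constructed in Section~\ref{sec:retr}. In Section~\ref{sec:zfc} we deduce the positive results valid in ZFC. Section~\ref{sec:complex} contains the main theorem and its proof, followed by versions for compact spaces of weight $\aleph_1$ and for vector-valued functions. Section~\ref{sec:choquet} returns to compact convex sets. We close with a few remarks and a question.

\section{Preliminaries}\label{sec:prel}

Throughout, $\ef$ is $\er$ or $\ce$ and $S_\ef$ is the set of scalars of modulus one; we write $\TT=S_\ce$. Compact spaces are Hausdorff, and measures are finite and countably additive. For a compact space $K$, the symbols $M(K,\ef)$ and $M_+(K)$ stand for $\ef$-valued and non-negative Radon measures on the Borel sets of $K$, and $\ep_x$ is the Dirac measure at $x$. The Baire sets of a topological space form the $\sigma$-algebra generated by its continuous real functions. For an index set $I$, we denote by $\lambda_I$ the usual product probability on the Baire sets of $\{0,1\}^I$.

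Let $X$ be a compact convex set in a locally convex space. A measure $\nu\in M_+(X)$ is \emph{maximal} if it is maximal in the Choquet ordering. For $f\in C(X,\er)$ we let $f^*$ be the infimum of the continuous affine majorants of $f$. A set $F\subset X$, not necessarily convex, is \emph{extremal} if it contains the endpoints of each segment in $X$ which has an inner point in $F$. A function $f$ on a dual unit ball is \emph{invariant} if $f(\beta x)=f(x)$ for all $x$ and all $\beta\in S_\ef$.

\begin{fact}\label{f:max}
Let $X$ be a compact convex set and $\nu\in M_+(X)$.
\begin{enumerate}[$(a)$]
\item The measure $\nu$ is maximal if and only if $f^*=f$ $\nu$-a.e.\ for each $f\in C(X,\er)$. A point $x$ is extreme if and only if $f^*(x)=f(x)$ for each $f\in C(X,\er)$.
\item If $\nu$ is maximal, $h\ge0$ is continuous and $\eta>0$, then there is a convex continuous function $g$ with $0\le g\le h$ and $\int(h-g)\di\nu<\eta$.
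\item Let $X$ be a dual unit ball with the weak$^*$ topology. If $\nu$ is maximal and $\nu'\in M_+(X)$ agrees with $\nu$ on invariant continuous functions, then $\nu'$ is maximal.
\item Each nonempty closed extremal subset of $X$ meets $\ext X$.
\end{enumerate}
\end{fact}

\begin{proof}
For $(a)$ see \cite[Propositions I.4.1 and I.4.5]{alfsen}. Assertion $(b)$ follows from $(a)$ applied to $-h$ and from the monotone convergence theorem for nets of continuous functions. In $(c)$, the two measures have the same image on the compact orbit space $X/S_\ef$, so they agree on bounded invariant upper semicontinuous functions. It remains to recall that in $(a)$ it suffices to consider invariant functions $f$ (\cite[Lemma 4.1]{effros}, see \cite[Fact 2.1]{KS}), for which $f^*$ is invariant too. Assertion $(d)$ is the main step in the usual proof of the Krein--Milman theorem.
\end{proof}

Our terminology for function spaces is that of \cite{KS}. A \emph{function space} on a compact space $K$ is a linear subspace $H\subset C(K,\ef)$ which separates points. Let $\phi\colon K\to (B_{H^*},w^*)$ be the evaluation mapping and put $\theta(\beta,x)=\beta\phi(x)$ for $(\beta,x)\in S_\ef\times K$. The \emph{Choquet boundary} is $\Ch_HK=\phi^{-1}(\ext B_{H^*})$. We say that $\mu\in M(K,\ef)$
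\begin{itemize}
\item is \emph{$H$-boundary} if the image measure $\phi(\abs\mu)$ is maximal;
\item is \emph{pseudosupported} by $\Ch_HK$ if $\abs\mu$ vanishes on all Baire sets (equivalently, on all closed $G_\delta$-sets) disjoint from $\Ch_HK$;
\item \emph{represents} $\varphi\in H^*$ if $\int h\di\mu=\varphi(h)$ for $h\in H$.
\end{itemize}
The first two properties pass from $\mu$ to any $\mu'$ with $\abs{\mu'}\le\abs\mu$. The set $M_\varphi(H)$ consists of the measures which represent $\varphi$ and have norm $\norm\varphi$. The space $H$ is \emph{simplicial} if $M_{\phi(x)}(H)$ contains just one $H$-boundary measure for each $x\in K$.

We say that $H$ has the \emph{representation property} if, for each $\varphi\in H^*$, the set $M_\varphi(H)$ contains an $H$-boundary measure pseudosupported by $\Ch_HK$. Thus \cite[Question 3.13]{KS} asks whether all function spaces have this property.

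\begin{fact}\label{f:fs}
Let $H$ be a function space on $K$.
\begin{enumerate}[$(a)$]
\item $\ext B_{H^*}=\theta(S_\ef\times\Ch_HK)$.
\item For each $\varphi\in H^*$ there is an $H$-boundary measure in $M_\varphi(H)$.
\item An $H$-boundary measure vanishes on singletons in $K\setminus\Ch_HK$. If $\Ch_HK$ is Lindel\"of, it vanishes on all compact subsets of $K\setminus\Ch_HK$.
\item If $H$ contains constants, then $x\in\Ch_HK$ if and only if $\ep_x$ is the only probability representing $\phi(x)$.
\end{enumerate}
\end{fact}

\begin{proof}
See \cite[Lemma 3.3]{KS}, \cite[Theorem 7.3]{FP} (or \cite[Proposition 3.5]{KS}), \cite[Observation 3.10]{KS} and \cite[Section 6]{phelps}, respectively.
\end{proof}

A measure $\mu$ pseudosupported by $\Ch_HK$ induces the measure $B\cap\Ch_HK\mapsto\mu(B)$ on the traces of Baire sets. The next observation provides a converse. In particular, a functional is represented by a pseudosupported measure exactly when it is the integral with respect to \emph{some} measure on the set $\Ch_HK$.

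\begin{obs}\label{o:image}
Let $m$ be an $\ef$-valued measure on a measurable space $\Omega$. Let $s\colon\Omega\to\Ch_HK$ be such that $h\circ s$ is measurable for each $h\in H$. Then $f\circ s$ is measurable for each $f\in C(K,\ef)$. The measure $s[m]\in M(K,\ef)$ given by $\int f\di s[m]=\int f\circ s\di m$ satisfies $\abs{s[m]}\le s[\abs m]$ and is pseudosupported by $\Ch_HK$.
\end{obs}

\begin{proof}
The functions $f\in C(K,\ef)$ with $f\circ s$ measurable form a closed self-adjoint algebra containing $H$ and the constants, so the Stone--Weierstrass theorem applies. The inequality follows from $\abs{\int f\di s[m]}\le\int\abs f\di s[\abs m]$. Finally, $s[\abs m](B)=\abs m(s^{-1}(B))$ for each Baire set $B$.
\end{proof}

We shall need two facts from measure theory. The first one is essentially due to Bierlein \cite{bierlein}.

\begin{fact}\label{f:bierlein}
Let $(\Omega,\Sigma,\sigma)$ be a measure space and let $(A_n)$ be a disjoint sequence of subsets of $\Omega$ such that $\Omega\setminus\bigcup_nA_n$ has inner measure zero. Then $\sigma$ has an extension which measures each $A_n$ and is carried by $\bigcup_nA_n$.
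\end{fact}

\begin{proof}
Let $B_n\in\Sigma$ be a measurable envelope of $A_n$ and put $C_n=B_n\setminus\bigcup_{k<n}B_k$. Consider the $\sigma$-algebra of those sets $S$ for which there are $S_n\in\Sigma$ with $S\cap A_n=S_n\cap A_n$ for all $n$. Measurable subsets of $C_n\setminus A_n$ are null, so $m(S)=\sum_n\sigma(S_n\cap C_n)$ is a well-defined measure. It extends $\sigma$, as $\bigcup_nC_n$ has full measure, and it has the required properties.
\end{proof}

A \emph{lifting} of a measure space is a Boolean homomorphism $\rho$ of its $\sigma$-algebra into itself such that $A\bigtriangleup\rho(A)$ is null for each $A$, and $\rho(A)=\emptyset$ for null $A$. Each nonzero complete finite measure admits a lifting \cite[341K]{fremlin}. The second fact is a standard consequence, cf.\ \cite[343B--343C]{fremlin}.

\begin{fact}\label{f:maharam}
Let $\sigma$ be a Radon probability on a compact space $L$. For each sufficiently large cardinal $\kappa$ there is $T\colon\{0,1\}^\kappa\to L$ such that, for each Borel set $B\subset L$, the set $T^{-1}(B)$ is measurable for the completion of $\lambda_\kappa$ and has measure $\sigma(B)$.
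\end{fact}

\begin{proof}
By Maharam's theorem, the measure algebra of $\sigma$ embeds into that of $\lambda_\kappa$ for large $\kappa$. Composing with a lifting, we get a measure-preserving Boolean homomorphism $\Theta$ from the Borel sets of $L$ to the measurable subsets of $\{0,1\}^\kappa$. Choose $T(t)$ in the intersection of the centered family of all compact sets $C$ with $t\in\Theta(C)$. Then $\Theta(C)\subset T^{-1}(C)$ for compact $C$. By inner regularity applied to $B$ and to $L\setminus B$, the sets $T^{-1}(B)$ and $\Theta(B)$ differ by a null set.
\end{proof}

\section{Maximal measures and retractions onto extreme points}\label{sec:retr}

In this section $X$ is a compact convex set and $\nu\in M_+(X)$ is a maximal measure. Regularity of maximal measures with respect to closed extremal sets goes back to Teleman \cite{teleman} and Batty \cite{batty}. We claim no novelty for the following version, but we include its short proof.

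\begin{lemma}\label{L:extremal}
For each open set $U\subset X$ and each $\eta>0$ there is a closed extremal set $F\subset U$ with $\nu(U\setminus F)\le2\eta$.
\end{lemma}

\begin{proof}
Put $c_n=1+2^{-n}$ for $n\ge0$. By the regularity of $\nu$ and Urysohn's lemma there is a continuous function $h_0\colon X\to[0,c_0]$ which vanishes outside $U$ and satisfies $\nu(U\setminus\{h_0=c_0\})<\eta$. Using Fact~\ref{f:max}$(b)$ we construct inductively convex continuous functions $g_n$ and continuous functions $h_n$, $n\ge1$, such that
$$0\le g_n\le h_{n-1},\qquad \int(h_{n-1}-g_n)\di\nu<4^{-n}\eta,\qquad h_n=\min\{g_n,c_n\}.$$
Let $D_n=\{h_n=c_n\}$. On $D_{n-1}\setminus D_n$ we have $h_{n-1}-g_n>c_{n-1}-c_n=2^{-n}$. Hence $\nu(D_{n-1}\setminus D_n)\le2^{-n}\eta$, and therefore $\nu(U\setminus\bigcap_nD_n)\le2\eta$.

The sequence $h_0\ge g_1\ge h_1\ge g_2\ge\cdots$ decreases to a convex upper semicontinuous function $g\le\min\{h_0,1\}$. The set $F=\{g\ge1\}=\{g=1\}$ is thus closed, extremal and contained in $U$. Since it contains $\bigcap_nD_n$, we are done.
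\end{proof}

Combining the lemma with a lifting, in the spirit of Fact~\ref{f:maharam}, we obtain a pointwise form of the Bishop--de Leeuw theorem.

\begin{thm}\label{T:retr}
There is a mapping $e\colon X\to\ext X$ with the following properties.
\begin{enumerate}[$(i)$]
\item $e(x)=x$ for $x\in\ext X$.
\item If $U\subset X$ is open, then $e(x)\in U$ for $\nu$-almost all $x\in U$.
\item If $f\in C(X,\ef)$, then $f\circ e=f$ $\nu$-a.e.
\end{enumerate}
\end{thm}

\begin{proof}
We may assume $\nu\ne0$. Let $\rho$ be a lifting of the completion of $\nu$. For $x\in X$ let
$$\mathcal F_x=\{F\subset X\setsep F\text{ is closed and extremal},\ x\in\rho(F)\}.$$
This family contains $X$, does not contain $\emptyset$ and is stable under finite intersections. So $\bigcap\mathcal F_x$ is a nonempty closed extremal set. If $x\notin\ext X$, we use Fact~\ref{f:max}$(d)$ to choose $e(x)\in\ext X\cap\bigcap\mathcal F_x$. On $\ext X$ we define $e$ by $(i)$.

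Let $U$ be open. By Lemma~\ref{L:extremal} there are closed extremal sets $F_n\subset U$ covering almost all of $U$. Then almost every $x\in U$ belongs to some $\rho(F_n)$. For such $x$, either $e(x)=x$ or $e(x)\in F_n$, which proves $(ii)$. To get $(iii)$, apply $(ii)$ to the sets $f^{-1}(V)$, where $V$ runs through a countable base of $\ef$.
\end{proof}

The exceptional set in $(iii)$ has to depend on $f$, since $\ext X$ may be a $\nu$-null set.

\section{Representation without constants -- results in ZFC}\label{sec:zfc}

Let $H$ be a real or complex function space on a compact space $K$. For $x\in K$ we set
$$\Gamma(x)=\{\beta\in S_\ef\setsep\phi(x)\in\beta\phi(K)\}.$$
This is a closed set containing $1$. It has the same cardinality as $\theta^{-1}(\phi(x))$, because $\phi$ is one-to-one. We first transfer Theorem~\ref{T:retr} to $K$.

\begin{lemma}\label{L:phase}
Let $\sigma\in M_+(K)$ be $H$-boundary. There are mappings $s\colon K\to\Ch_HK$ and $\alpha\colon K\to S_\ef$ such that
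\begin{enumerate}[$(i)$]
\item $\alpha=1$ on $\Ch_HK$;
\item $\alpha\cdot(h\circ s)=h$ $\sigma$-a.e., for each $h\in H$;
\item $f\circ\phi\circ s=f\circ\phi$ $\sigma$-a.e., for each invariant $f\in C(B_{H^*},\er)$;
\item $\alpha(x)\in\Gamma(x)$ for $\sigma$-almost all $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $e$ be given by Theorem~\ref{T:retr} for $X=B_{H^*}$ and $\nu=\phi(\sigma)$. By Fact~\ref{f:fs}$(a)$ we can write
$$e(\phi(x))=\alpha(x)\phi(s(x))\quad\text{with }\alpha(x)\in S_\ef,\ s(x)\in\Ch_HK.$$
For $x\in\Ch_HK$ we take $\alpha(x)=1$ and $s(x)=x$. Properties $(ii)$ and $(iii)$ follow from Theorem~\ref{T:retr}$(iii)$ applied to the functions $\psi\mapsto\psi(h)$ and $f$.

If $C\subset S_\ef$ is closed, then $U=B_{H^*}\setminus\theta(C\times K)$ is open in $B_{H^*}$, and $\phi(x)\in U$ means that $\Gamma(x)\cap C=\emptyset$. By Theorem~\ref{T:retr}$(ii)$, almost all such $x$ satisfy $e(\phi(x))\in U$, and hence $\alpha(x)\notin C$. Letting $C$ run through the closures of the members of a countable base of $S_\ef$, we get $(iv)$.
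\end{proof}

The function $\alpha$ need not be measurable. The next lemma says that this is the only obstacle.

\begin{lemma}\label{L:transport}
Let $\sigma$, $s$ and $\alpha$ be as in Lemma~\ref{L:phase}. Assume that $\sigma$ extends to a complete non-negative measure $m$ on $K$ for which $\alpha$ is measurable.
\begin{enumerate}[$(a)$]
\item The measure $s[m]$ is well defined, $H$-boundary and pseudosupported by $\Ch_HK$. Its norm is $\norm\sigma$.
\item If $\mu\in M_\varphi(H)$ and $\abs\mu=\sigma$, then there is an $H$-boundary measure $\mu'\in M_\varphi(H)$ pseudosupported by $\Ch_HK$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(a)$: For $h\in H$ we have $h\circ s=\overline\alpha h$ $m$-a.e., so Observation~\ref{o:image} applies. By Lemma~\ref{L:phase}$(iii)$, the measures $\phi(s[m])$ and $\phi(\sigma)$ agree on invariant continuous functions. Thus they have the same norm, and the former is maximal by Fact~\ref{f:max}$(c)$.

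$(b)$: Write $\mu=w\sigma$ with a Borel function $w\colon K\to S_\ef$ and put $\mu'=s[\alpha wm]$. For $h\in H$ we have
$$\int h\di\mu'=\int(h\circ s)\,\alpha w\di m=\int hw\di m=\int hw\di\sigma=\varphi(h).$$
Moreover, $\abs{\mu'}\le s[m]$, so $\norm{\mu'}\le\norm\sigma=\norm\varphi$. Hence $\mu'\in M_\varphi(H)$, and the remaining properties follow from $(a)$.
\end{proof}

We can now settle the real case. The same argument covers at once spaces on metrizable compact spaces and spaces with one-to-one mapping $\theta$, which are treated separately in \cite{KS}.

\begin{thm}\label{T:zfc}
Let $H$ be a function space on $K$ and let
$$W=\{x\in K\setminus\Ch_HK\setsep\Gamma(x)\text{ is uncountable}\}.$$
If each $H$-boundary measure vanishes on all compact subsets of $W$, then $H$ has the representation property. This is so in each of the following cases:
\begin{enumerate}[$(a)$]
\item $\ef=\er$;
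\item $H$ is self-adjoint;
\item $\theta^{-1}(\psi)$ is countable for each $\psi\ne0$;
\item $\Ch_HK$ is Lindel\"of.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\varphi\in H^*$. Take an $H$-boundary measure $\mu\in M_\varphi(H)$, put $\sigma=\abs\mu$ and let $\alpha$ be given by Lemma~\ref{L:phase}. By Lemma~\ref{L:transport} it is enough to extend $\sigma$ so that $\alpha$ becomes measurable. If $\ef=\er$, we just apply Fact~\ref{f:bierlein} to the sets $\{\alpha=1\}$ and $\{\alpha=-1\}$.

In general, let $\mathcal K$ be the compact metric space of nonempty closed subsets of $S_\ef$. The mapping $\Gamma\colon K\to\mathcal K$ is Borel measurable, because $\{x\setsep\Gamma(x)\cap C\ne\emptyset\}$ is closed for each closed $C$. The countable sets form a coanalytic subset of $\mathcal K$ \cite[27.5]{kechris}, which is therefore measurable with respect to $\Gamma(\sigma)$. Let $\mathcal C$ be its Borel subset of the same measure. By the Luzin--Novikov theorem \cite[18.10]{kechris} there are Borel functions $b_n\colon\mathcal K\to S_\ef$, $n\ge1$, such that $C\subset\{b_n(C)\setsep n\ge1\}$ for $C\in\mathcal C$.

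Put $\alpha_0=1$ and $\alpha_n=b_n\circ\Gamma$ for $n\ge1$. Let $A_n$ be the set of those $x$ for which $n$ is the least index with $\alpha(x)=\alpha_n(x)$. By Lemma~\ref{L:phase}$(i),(iv)$, the set $K\setminus\bigcup_nA_n$ is covered by $W$ and a null set, so its inner measure is zero. The completion of the measure from Fact~\ref{f:bierlein} makes $\alpha$ measurable, since the functions $\alpha_n$ are Borel.

It remains to check cases $(b)$--$(d)$. If $H$ is self-adjoint and $\phi(x)=\beta\phi(y)\ne0$, then a real-valued $h\in H$ with $h(x)\ne0$ shows that $\beta=\pm1$. So in cases $(b)$ and $(c)$ the set $W$ is contained in $\phi^{-1}(0)$, which has at most one point. These two cases, as well as case $(d)$, now follow from Fact~\ref{f:fs}$(c)$.
\end{proof}

\section{Complex function spaces and extensions of measures}\label{sec:complex}

Let us call a probability on a set $\Omega$ \emph{extendable} if, for each countable family of subsets of $\Omega$, it can be extended to a probability measuring all members of the family. Equivalently, each mapping of $\Omega$ into the Cantor set $Z=\{0,1\}^{\en}$ is measurable with respect to some extension. Here $Z$ may be replaced by $\TT$, which is Borel isomorphic to it.

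As usual, $\cc=2^{\aleph_0}$, $\non$ is the least cardinality of a subset of $[0,1]$ which is not Lebesgue null, and $\cov$ is the least number of null sets needed to cover $[0,1]$.

\begin{thm}\label{T:main}
The following assertions are equivalent.
\begin{enumerate}[$(I)$]
\item Each complex function space has the representation property.
\item If $H$ is a complex function space on $K$ and $x\in K$, then $\phi(x)$ is represented by some measure (of any norm) pseudosupported by $\Ch_HK$.
\item If $H$ is a simplicial complex function space on $K$ which is an $L^1$-predual, then each $\varphi\in H^*$ is represented by some measure (of any norm) pseudosupported by $\Ch_HK$.
\item The measure $\lambda_{\cc}$ is extendable.
\item Each Radon probability on a compact space is extendable.
\end{enumerate}
These assertions hold after adding $\aleph_2$ random reals to a model of the continuum hypothesis. They fail if $\cov\le\non$, in particular under Martin's axiom. Hence they are independent of ZFC, provided ZFC is consistent.
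\end{thm}

The proof occupies the next two subsections. The first one contains the positive part. In the second one we turn an arbitrary non-extendable measure into a counterexample.

\subsection{The positive part}

\begin{proof}[Proof of $(V)\implies(I)\implies(II)\,\&\,(III)$]
Assume $(V)$ and let $\varphi\in H^*\setminus\{0\}$. Take an $H$-boundary measure $\mu\in M_\varphi(H)$ and apply Lemma~\ref{L:phase} to $\sigma=\abs\mu$. As $\sigma/\norm\sigma$ is extendable, the assumption of Lemma~\ref{L:transport} is satisfied, and $(I)$ follows. The second implication is trivial.
\end{proof}

To proceed we need a description of the extensions of $\lambda_\kappa$. By a \emph{pattern} we mean a pair $(J,\tau)$, where $J\subset\kappa$ is countable and $\tau$ is a Borel probability on $\{0,1\}^J\times Z$ with first marginal $\lambda_J$. It determines the Baire probability $\widehat\tau=\lambda_{\kappa\setminus J}\otimes\tau$ on $\{0,1\}^\kappa\times Z$. The pattern \emph{fits} a mapping $g\colon\{0,1\}^\kappa\to Z$ if the graph of $g$ meets each Baire set $B$ with $\widehat\tau(B)>0$. In this case
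$$m(\{t\setsep(t,g(t))\in B\})=\widehat\tau(B),\qquad B\subset\{0,1\}^\kappa\times Z\text{ Baire},$$
is a well-defined extension of $\lambda_\kappa$ for which $g$ is measurable.

\begin{proof}[Proof of $(IV)\implies(V)$] Assume that $\lambda_\cc$ is extendable.

\smallskip

{\tt Step 1:} The measure $\lambda_\kappa$ is extendable for each $\kappa\ge\cc$.

\smallskip

Suppose that no pattern fits a mapping $g\colon\{0,1\}^\kappa\to Z$. For each pattern $(J,\tau)$ choose a Baire set $B_{J,\tau}$ which misses the graph of $g$ and satisfies $\widehat\tau(B_{J,\tau})>0$. This set depends only on the coordinate in $Z$ and on a countable set $S_{J,\tau}\subset\kappa$ of the other coordinates. If $I\subset\kappa$ has cardinality $\cc$, there are only $\cc$ patterns with $J\subset I$. So, closing off in $\omega_1$ steps, we find $I\subset\kappa$ of cardinality $\cc$ such that $S_{J,\tau}\subset I$ whenever $J\subset I$.

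Let $\iota\colon\{0,1\}^I\to\{0,1\}^\kappa$ be the extension by zeros. By assumption, $g\circ\iota$ is measurable with respect to some extension of $\lambda_I$. Let $\gamma$ be the image of this extension under $t\mapsto(t,g(\iota(t)))$, considered on the Baire sets of $\{0,1\}^I\times Z$. For each clopen set $C\subset Z$, the measure $\gamma(\,\cdot\times C)$ is dominated by $\lambda_I$, and so it has a density depending on countably many coordinates. There are only countably many such sets $C$, hence one countable set $J\subset I$ of coordinates serves for all of them. Therefore $\gamma=\lambda_{I\setminus J}\otimes\tau$ for a pattern $(J,\tau)$.

By the choice of $I$, the set $B_{J,\tau}$ is the preimage of a Baire set $B\subset\{0,1\}^I\times Z$ under the projection, and $\gamma(B)=\widehat\tau(B_{J,\tau})>0$. So $(t,g(\iota(t)))\in B$ for some $t$. Then $(\iota(t),g(\iota(t)))\in B_{J,\tau}$, a contradiction.

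\smallskip

{\tt Step 2:} Each Radon probability $\sigma$ on a compact space $L$ is extendable.

\smallskip

Take $\kappa\ge\cc$ and $T$ as in Fact~\ref{f:maharam}. Given sets $A_n\subset L$, extend $\lambda_\kappa$ to a complete probability $m$ measuring all the sets $T^{-1}(A_n)$. Then $A\mapsto m(T^{-1}(A))$, defined whenever $T^{-1}(A)$ is $m$-measurable, is the required extension of $\sigma$.
\end{proof}

The consistency of measure extension statements of this type is due to Carlson \cite{carlson}, see also \cite[552N]{fremlin}. For the reader's convenience we prove the form that we need.

\begin{prop}\label{P:random}
Let $V$ satisfy the continuum hypothesis and let $G\in\{0,1\}^{\omega_2\times\omega_2}$ be random over $V$. Then $(IV)$ holds in $V[G]$.
\end{prop}

\begin{proof}
We use the basic properties of random forcing \cite{kunen}. It is ccc, each name for a real is given by a Borel function of countably many coordinates of $G$, and for each set $S\in V$ of coordinates the rest of $G$ is random over $V[G|_S]$. Moreover, $\cc=\aleph_2$ in $V[G]$. So we fix a name for a mapping $g\colon\{0,1\}^{\omega_2}\to Z$ and we look for a pattern which fits $g$.

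Put $x_\xi=G(\xi,\cdot)$ for $\xi<\omega_2$. In $V$ choose countable sets $A_\xi\subset\omega_2$ with $\xi\in A_\xi$ and Borel mappings $\Phi_\xi\colon\{0,1\}^{A_\xi\times A_\xi}\to Z$ such that the equality $g(x_\xi)=\Phi_\xi(G|_{A_\xi\times A_\xi})$ is forced. The continuum hypothesis allows us to use the $\Delta$-system lemma, and it leaves only $\aleph_1$ isomorphism types of these data. So there is a set $\Xi\in V$ of $\aleph_2$ indices such that
\begin{itemize}
\item the sets $A_\xi$, $\xi\in\Xi$, form a $\Delta$-system whose root $J$ is disjoint from $\Xi$;
\item for $\xi,\zeta\in\Xi$ there is an order isomorphism of $A_\xi$ onto $A_\zeta$ which fixes the points of $J$, sends $\xi$ to $\zeta$ and transforms $\Phi_\xi$ into $\Phi_\zeta$.
\end{itemize}
For $\xi\in\Xi$ let $S_\xi=(A_\xi\times A_\xi)\setminus(J\times J)$. The pair $(x_\xi|_J,g(x_\xi))$ is the value at $G|_{S_\xi}$ of a Borel mapping on $\{0,1\}^{S_\xi}$, obtained by substituting $G|_{J\times J}$ into $\Phi_\xi$. Let $\tau$ be the image of $\lambda_{S_\xi}$ under this mapping. It is coded in $V[G|_{J\times J}]$ and does not depend on $\xi\in\Xi$. Since $\{\xi\}\times J\subset S_\xi$, the pair $(J,\tau)$ is a pattern.

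Let $B\in V[G]$ be a Baire set with $\widehat\tau(B)>0$. There is a countable set $A\in V$, $J\subset A\subset\omega_2$, such that $B$ is the preimage of a Borel subset of $\{0,1\}^A\times Z$ coded in $V'=V[G|_{A\times A}]$. In $V$ choose distinct $\xi_n\in\Xi$, $n\in\en$, with $A_{\xi_n}\cap A=J$. Then the sets
$$A\times A,\qquad S_{\xi_n}\ (n\in\en),\qquad\{\xi_n\}\times(A\setminus J)\ (n\in\en)$$
are pairwise disjoint. Hence, viewed in $V'$ as functions of the coordinates outside $A\times A$, the pairs $(x_{\xi_n}|_A,g(x_{\xi_n}))$ are independent and each has distribution $\lambda_{A\setminus J}\otimes\tau$. The event that $(x_{\xi_n},g(x_{\xi_n}))\notin B$ for all $n$ is therefore a null set coded in $V'$. The rest of $G$ avoids this set, so the graph of $g$ meets $B$.
\end{proof}

\subsection{Counterexamples from non-extendable measures}\label{ss:counter}

The idea of rotating the extreme points of a porcupine simplex by a wild function is taken from \cite[Example 6.17]{KS}. We use it in a more general form.

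Let $L$ be a compact space, let $(N_i)_{i\in I}$ be a cover of $L$ by closed sets and let $z_i\in S_\ef$ for $i\in I$. Let $Y=(I\times\{-1,1\})\cup\{\infty\}$ be the one-point compactification of the discrete space $I\times\{-1,1\}$. We put
\begin{align*}
K_0&=(L\times\{\infty\})\cup\{(t,(i,j))\setsep i\in I,\ t\in N_i,\ j=\pm1\},\\
K&=(S_\ef\times L\times\{\infty\})\cup\{(z_i,t,(i,j))\setsep i\in I,\ t\in N_i,\ j=\pm1\}.
\end{align*}
These are closed subsets of $L\times Y$ and of $S_\ef\times K_0$, respectively. Denote by $q\colon K\to S_\ef$, $p\colon K\to L$ and $\pi\colon K\to K_0$ the coordinate projections. Let $H_0$ consist of those $u\in C(K_0,\ef)$ for which
$$u(t,\infty)=\tfrac12\bigl(u(t,(i,-1))+u(t,(i,1))\bigr)\quad\text{whenever }i\in I,\ t\in N_i.$$
Finally, set $Ru=q\cdot(u\circ\pi)$ for $u\in H_0$ and $H=R(H_0)$.

We speak about the \emph{porcupine case} if $I=L$ and $N_t=\{t\}$ for $t\in L$. Then $H_0$ is the classical space from \cite{BdL,stacey}. It is simplicial, it is an $L^1$-predual and its state space is a simplex, see \cite[Propositions 5.4 and 6.13]{KS}.

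\begin{lemma}\label{L:twist}
\begin{enumerate}[$(a)$]
\item $H_0$ is a closed function space containing constants, and $\Ch_{H_0}K_0=K_0\setminus(L\times\{\infty\})$.
\item $H$ is a function space isometric to $H_0$, and $\Ch_HK=\pi^{-1}(\Ch_{H_0}K_0)$.
\item In the porcupine case $H$ is a simplicial $L^1$-predual.
\end{enumerate}
\end{lemma}

\begin{proof}
$(a)$: The space $H_0$ is closed and contains the functions $(t,y)\mapsto v(t)$ for $v\in C(L,\ef)$. It also contains the function $d_i$ which equals $j$ on $N_i\times\{(i,j)\}$, $j=\pm1$, and vanishes elsewhere. These functions separate points. Consider a probability representing the evaluation at $(t,(i,j))$. Its projection to $L$ is $\ep_t$, and it is carried by $\{d_i=j\}$, so it is the Dirac measure. On the other hand, each $t\in L$ lies in some $N_i$, so the evaluation at $(t,\infty)$ is the average of two other evaluations. Now use Fact~\ref{f:fs}$(d)$.

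$(b)$: Since $q=R1\in H$ and $u\circ\pi=Ru/q$, the space $H$ separates points. As $\pi$ is onto, $R$ is an isometry. If $\phi_0$ is the evaluation mapping of $H_0$, then
\begin{equation}\label{eq:R}
R^*\phi(x)=q(x)\,\phi_0(\pi(x)),\qquad x\in K,
\end{equation}
which yields the formula for $\Ch_HK$.

$(c)$: Only simpliciality has to be checked. Let $x\in K$ and let $\mu\in M_{\phi(x)}(H)$ be $H$-boundary. We have $\norm\mu\le1$, $\abs q=1$ and $\int q\di\mu=q(x)$, hence $\mu=q(x)\overline q\abs\mu$. It follows that $\pi(\abs\mu)$ is a probability representing $\phi_0(\pi(x))$. It is $H_0$-boundary by \eqref{eq:R} and Fact~\ref{f:max}$(c)$. As $H_0$ is simplicial, it equals $\ep_{\pi(x)}$ if $\pi(x)\in\Ch_{H_0}K_0$, and $\frac12(\ep_{(t,(t,-1))}+\ep_{(t,(t,1))})$ if $\pi(x)=(t,\infty)$. Each point of $\Ch_{H_0}K_0$ has just one preimage under $\pi$. Thus $\abs\mu$, and consequently $\mu$, is uniquely determined.
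\end{proof}

Given a Radon probability $\lambda$ on $L$, we define $\varphi_\lambda\in B_{H^*}$ by
$$\varphi_\lambda(h)=\int_Lh(1,t,\infty)\di\lambda(t),\qquad h\in H.$$

\begin{lemma}\label{L:key}
Assume that $\varphi_\lambda$ is represented by a measure $\mu$ pseudosupported by $\Ch_HK$. Then there is a probability $m$ on the traces of Baire subsets of $K$ on $\Ch_HK$ such that
$$m(p^{-1}(A)\cap\Ch_HK)=\lambda(A)\quad\text{for each Baire set }A\subset L.$$
\end{lemma}

\begin{proof}
If $v\ge0$ is a continuous function on $L$, then $q\cdot(v\circ p)\in H$, and so
$$\int v\di\lambda=\int q\cdot(v\circ p)\di\mu\le\int v\circ p\di\abs\mu.$$
Hence $\lambda\le p(\abs\mu)$. Let $w\colon L\to[0,1]$ be a Baire density of $\lambda$ with respect to $p(\abs\mu)$. For a Baire set $B\subset K$ put $m(B\cap\Ch_HK)=\int_Bw\circ p\di\abs\mu$. This is a well-defined measure because $\mu$ is pseudosupported by $\Ch_HK$, and it has the stated property by the choice of $w$.
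\end{proof}

\begin{prop}\label{P:counter}
Let $\lambda$ be a Radon probability on a compact space $L$ whose restriction to the Baire sets is not extendable. Then both $(II)$ and $(III)$ fail.
\end{prop}

\begin{proof}
Let $g\colon L\to\TT$ be measurable for no extension of this restriction. Consider the porcupine case with $\ef=\ce$ and $z_t=g(t)$. Suppose that $\varphi_\lambda$ is represented by a measure pseudosupported by $\Ch_HK$, and let $m$ be given by Lemma~\ref{L:key}. The formula
$$m'(A)=m(p^{-1}(A)\cap\Ch_HK),$$
used for all $A\subset L$ for which the right-hand side makes sense, defines a probability which agrees with $\lambda$ on the Baire sets. On $\Ch_HK$ the function $g\circ p$ coincides with the continuous function $q$. So $g$ is $m'$-measurable, a contradiction. In view of Lemma~\ref{L:twist}$(c)$, assertion $(III)$ fails.

As in \cite[Example 6.19]{KS}, we now add an isolated point $a$ to $K$ and extend each $h\in H$ by $h(a)=\varphi_\lambda(h)$. This does not change the norm of $h$. The measure $\lambda$ is not a Dirac measure, since those are extendable. Testing on the functions $q\cdot(v\circ p)$, we see that $\varphi_\lambda$ is not a multiple of any $\phi(x)$, $x\in K$. Thus the new space separates points and, by Fact~\ref{f:fs}$(a)$, its Choquet boundary is still $\Ch_HK$. A pseudosupported measure representing the evaluation at $a$ would vanish on the clopen set $\{a\}$, and so it would be a pseudosupported measure on $K$ representing $\varphi_\lambda$. Hence $(II)$ fails.
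\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{T:main}]
Proposition~\ref{P:counter}, applied to the Radon extension of $\lambda_\cc$, shows that each of $(II)$ and $(III)$ implies $(IV)$. So the five assertions are equivalent. They hold in the random real model by Proposition~\ref{P:random}.

Assume that $\cov\le\non$; this follows from Martin's axiom, which gives $\non=\cc$. By a theorem of Grzegorek (see \cite[439F]{fremlin}) there is a set $P\subset\TT$ of cardinality $\non$ which is \emph{universally null}, i.e., it has outer measure zero for each Borel probability on $\TT$ vanishing on singletons. Split $[0,1]$ into at most $\non$ null sets and let $g$ map these sets to distinct points of $P$. If $g$ were measurable for an extension $m$ of the Lebesgue measure, then $g(m)$ would vanish on singletons and $P$ would have outer measure one. So the Lebesgue measure is not extendable and $(V)$ fails.
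\end{proof}

\subsection{Compact spaces of weight $\aleph_1$}

For the smallest non-metrizable compact spaces the answer is given by a different axiom.

\begin{thm}\label{T:aleph1}
The following assertions are equivalent.
\begin{enumerate}[$(1)$]
\item Each complex function space on a compact space of weight at most $\aleph_1$ has the representation property.
\item If $H$ is a function space on a compact space $K$ of weight at most $\aleph_1$, then each $H$-boundary measure is pseudosupported by $\Ch_HK$.
\item No compact space with a Radon probability is the union of $\aleph_1$ null sets.
\end{enumerate}
\end{thm}

\begin{proof}
$(3)\implies(2)$: The ball $B_{H^*}$ has weight at most $\aleph_1$, so $C(B_{H^*},\er)$ has a dense subset $D$ of cardinality at most $\aleph_1$. The mapping $f\mapsto f^*$ is $1$-Lipschitz in the supremum norm. By Fact~\ref{f:max}$(a)$, the set $K\setminus\Ch_HK$ is therefore the union of the sets $\phi^{-1}(\{f^*>f\})$, $f\in D$, and these are null for each $H$-boundary measure. By $(3)$, such a measure vanishes on all compact subsets of $K\setminus\Ch_HK$.

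$(2)\implies(1)$: This follows from Fact~\ref{f:fs}$(b)$.

$(1)\implies(3)$: Let $\nu$ be a Radon probability on a compact space $\Omega$ which is covered by null sets $M_\xi$, $\xi<\omega_1$. We first pass to a cover by closed null sets, using a device familiar from the study of measures on Corson compacta (cf.\ \cite{KvM,plebanek}). Choose compact sets $C_{\xi,n}\subset\Omega\setminus M_\xi$ such that $\nu(\bigcup_nC_{\xi,n})=1$ for each $\xi$. Their indicator functions define a mapping $\chi\colon\Omega\to\{0,1\}^{\omega_1\times\en}$. Let $L$ be the closure of its range and let $\lambda$ be the Radon probability on $L$ which agrees with $\chi(\nu)$ on the Baire sets. The sets
$$N_\xi=\{t\in L\setsep t(\xi,n)=0\text{ for all }n\},\qquad\xi<\omega_1,$$
are closed $G_\delta$-sets with $\lambda(N_\xi)=0$. They cover $L$. Indeed, for $t\in L$ the sets $C_{\xi,n}$ with $t(\xi,n)=1$ form a centered family, so they have a common point. This point lies in some $M_\xi$, and then $t\in N_\xi$.

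Choose distinct points $z_\xi$, $\xi<\omega_1$, in an uncountable universally null set $P\subset\TT$. Let $K$ and $H$ be constructed from these data as in Section~\ref{ss:counter}. The weight of $K$ is at most $\aleph_1$. If $(1)$ holds, Lemma~\ref{L:key} provides a probability $m$ on $\Ch_HK$. The function $q$ maps $\Ch_HK$ into $\{z_\xi\setsep\xi<\omega_1\}\subset P$, and $q(m)(\{z_\xi\})\le\lambda(N_\xi)=0$ for each $\xi$. This contradicts the choice of $P$.
\end{proof}

Assertion $(3)$ is a well-known consequence of Martin's axiom together with $\cc>\aleph_1$. Under these assumptions the complex representation theorem thus holds for all compact spaces of weight $\aleph_1$. At the same time it fails for a first countable compact space of weight $\cc$, namely the one obtained from $L=[0,1]$ in Proposition~\ref{P:counter}.

\subsection{Vector-valued function spaces}

Let $E$ be a Banach space over $\ef$ and let $H\subset C(K,E)$ be a linear subspace separating points. Following \cite{KS2}, let $H_w$ be the scalar function space spanned by the functions $x^*\circ h$ with $x^*\in E^*$ and $h\in H$, and put $\Ch_HK=\Ch_{H_w}K$. The dual of $C(K,E)$ is the space $M(K,E^*)$ of regular $E^*$-valued measures of bounded variation. Saab and Talagrand \cite{ST} proved that each $\varphi\in H^*$ is represented by a measure $\mu\in M(K,E^*)$ such that $\norm\mu=\norm\varphi$ and $\abs\mu$ is $H_w$-boundary; see \cite[Sections 5 and 6]{KS2} for this formulation.

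\begin{prop}
Assume that $\ef=\er$ or that the assertions of Theorem~\ref{T:main} hold. Then $\mu$ can be chosen so that $\abs\mu$ is moreover pseudosupported by $\Ch_HK$.
\end{prop}

\begin{proof}
Start with any $\mu$ as above and apply Lemma~\ref{L:phase} to $H_w$ and $\sigma=\abs\mu$. By Fact~\ref{f:bierlein} or by $(V)$ there is an extension $m$ as in Lemma~\ref{L:transport}. For an $m$-measurable set $A$ let $u_A$ be the conditional expectation of its indicator function with respect to the Borel sets, and put $\widetilde\mu(A)=\int u_A\di\mu$. Then $\norm{\widetilde\mu(A)}\le m(A)$, so $\widetilde\mu$ is an $E^*$-valued measure extending $\mu$ whose variation is at most $m$.

For $f\in C(K,E)$, the function $\alpha\cdot(f\circ s)$ is a uniform limit of simple $m$-measurable functions. Define $\mu'\in M(K,E^*)$ by $\int f\di\mu'=\int\alpha\cdot(f\circ s)\di\widetilde\mu$. Then $\abs{\int f\di\mu'}\le\int\norm{f(\cdot)}\di s[m]$, hence $\abs{\mu'}\le s[m]$. If $h\in H$, countably many functionals separate the points of the linear span of $h(K)$, so $\alpha\cdot(h\circ s)=h$ almost everywhere by Lemma~\ref{L:phase}$(ii)$. Thus $\mu'$ represents $\varphi$, and we conclude by Lemma~\ref{L:transport}$(a)$.
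\end{proof}

\section{Choquet's theorem without metrizability}\label{sec:choquet}

The example of Bishop and de Leeuw shows that a point of a compact convex set need not be the barycenter of a \emph{Radon} probability on the set of extreme points. If one asks just for a Borel probability, the same example leads to a measure extension problem. Theorem~\ref{T:retr} implies that there is no other obstruction. Below, a probability $m$ on $\ext X$ has \emph{barycenter} $x$ if $\int f\di m=f(x)$ for each continuous affine function $f$ on $X$.

\begin{thm}\label{T:choquet}
The following assertions are equivalent.
\begin{enumerate}[$(1)$]
\item Each point of each compact convex set $X$ is the barycenter of a probability defined on all subsets of $\ext X$.
\item Each point of each compact convex set $X$ is the barycenter of a Borel probability on the topological space $\ext X$.
\item Each point of each Choquet simplex $X$ is the barycenter of a Baire probability on the topological space $\ext X$.
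\item For each cardinal $\kappa$, the measure $\lambda_\kappa$ extends to a probability defined on all subsets of $\{0,1\}^\kappa$.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly $(1)\implies(2)\implies(3)$.

$(4)\implies(1)$: Let $\nu$ be a maximal probability on $X$ with barycenter $x$. Let $e$ be given by Theorem~\ref{T:retr} and let $T\colon\{0,1\}^\kappa\to X$ be given by Fact~\ref{f:maharam} for $\nu$. Let $\widetilde\lambda$ extend $\lambda_\kappa$ to all sets and let $m$ be its image under $e\circ T$. Then $m$ is defined on all subsets of $\ext X$. For $f\in C(X,\er)$ we have $f\circ e\circ T=f\circ T$ almost everywhere, and therefore
$$\int_{\ext X}f\di m=\int f\circ e\circ T\di\widetilde\lambda=\int f\circ T\di\widetilde\lambda=\int_Xf\di\nu.$$
So $x$ is the barycenter of $m$.

$(3)\implies(4)$: Let $\kappa$ be infinite and let $X$ be the state space of the real space $H_0$ in the porcupine case with $L=\{0,1\}^\kappa$. It is a simplex, and $\ext X$ is identified with the discrete space $\Ch_{H_0}K_0$. So all subsets of $\ext X$ are Baire sets of this space. Let $m$ be a probability on them whose barycenter is the state $u\mapsto\int u(t,\infty)\di\lambda_\kappa(t)$. The projection of $m$ to $L$ is defined on all subsets of $L$. It agrees with $\lambda_\kappa$ on continuous functions, and hence on the Baire sets.
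\end{proof}

Assertion $(4)$ is the countably additive form of the product measure extension axiom. By a theorem of Kunen it is consistent relative to the existence of a strongly compact cardinal, see \cite{fleissner}. It implies the existence of a real-valued measurable cardinal, so in this case large cardinals cannot be avoided.

\section{Final remarks}

The results above explain why the counterexample in \cite{KS} needs both complex scalars and an additional axiom. In ZFC, each boundary measure can be moved pointwise to the Choquet boundary, at the cost of one unimodular factor $\alpha$. In the real case $\alpha$ has two values, and one set can always be added to the domain of a measure. In the complex case $\alpha$ can encode an arbitrary sequence of sets. For a Borel measure on the extreme points one has to add arbitrarily many sets.

The spaces from Section~\ref{ss:counter} also answer \cite[Question 7.10]{KS} on the abstract Dirichlet problem. For a simplicial space let $\delta_x$ be the unique $H$-boundary measure in $M_{\phi(x)}(H)$, and put $Df(x)=\int f\di\delta_x$ and $\widetilde Df(x)=\int f\di\abs{\delta_x}$. The question is whether, for continuous $f$, the function $\widetilde Df$ is Borel, and whether in the real case $Df$ is Borel or $H$-affine (the latter notion includes universal measurability). Consider the porcupine case with $\ef=\er$ and $L=[0,1]$, where $t\mapsto z_t\in\{-1,1\}$ is not Lebesgue measurable. Then
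$$\delta_{(1,t,\infty)}=\tfrac{z_t}{2}\bigl(\ep_{(z_t,t,(t,-1))}+\ep_{(z_t,t,(t,1))}\bigr),$$
and so $D1(1,t,\infty)=\widetilde Dq(1,t,\infty)=z_t$. Neither $D1$ nor $\widetilde Dq$ is universally measurable, so all parts of the question have a negative answer in ZFC.

We do not know whether $\cc$ can be replaced by $\aleph_0$ in assertion $(IV)$ of Theorem~\ref{T:main}.

\begin{ques}
Assume that the Lebesgue measure on $[0,1]$ is extendable. Does each complex function space have the representation property?
\end{ques}

\end{document}
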